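\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,times}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\hil}[1]{\mathfrak H_{#1}}
\newcommand{\dg}{^\dagger}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eop}{\hfill$\Box$}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title{Determinism in the one-way model on arbitrary resource states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which states of qubits support uniformly deterministic one-way computation. The state is arbitrary, each measured qubit has an arbitrary menu of at least three settings, and the corrections are arbitrary 1-qubit unitaries chosen from earlier outcomes. Once decoupled qubits are removed, determinism is equivalent to a \emph{dyadic flow} condition: each menu lies on a great circle, and in suitable local bases each outcome is corrected by bit flips and phase rotations through multiples of $2\pi/2^r$. Generalized flow on graph states is the case $r=1$.

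Every level $r$ is needed by some state, and the highest level needed on $N$ qubits is $\Theta(N\log N)$. Up to local unitaries and an encoding of the input, there are only finitely many such resources of each size.
\end{abstract}

\maketitle

\section{Introduction}

A one-way computation~\cite{RB01} consumes an entangled state by measuring its qubits one at a time. The outcomes are random, and they have to be compensated by corrections on the qubits that remain. Graph states are the usual resource, but other states can also be used~\cite{GE07,KW17}. We ask which states allow the randomness to be removed exactly, by corrections that work whatever measurement settings are chosen. This property is called uniform determinism.

Danos and Kashefi~\cite{DK06} showed that a flow on an open graph is sufficient, and asked whether it is necessary. Browne, Kashefi, Mhalla and Perdrix~\cite{BKMP07} introduced generalized flow (gflow), which characterizes the open graphs with a uniformly, strongly and stepwise deterministic pattern in the three Pauli planes. The stepwise hypothesis was removed in~\cite{MMPST} for $XY$ measurements with as many inputs as outputs. Pauli measurements need a finer condition~\cite{PS17}, the shadow Pauli flow of Mhalla, Perdrix and Sanselme~\cite{MPS26}, who also repaired the converse of~\cite{BKMP07}. There are flow conditions for qudit graph states~\cite{BKMMP}, for ZX-diagrams~\cite{KW26} and for hypergraph patterns~\cite{vI24}. In each of these works the family of resource states and the form of the corrections are fixed in advance.

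We give a necessary and sufficient condition in which neither is fixed (Theorem~\ref{t-main}). It applies to every state of qubits and to all 1-qubit unitary corrections, with nonlinear feed-forward and an adaptive measurement order. We do not assume that the measurements lie in planes, nor that determinism is strong or stepwise. These properties come out as conclusions. The condition, dyadic flow, replaces the Pauli stabilizers of gflow by the XP operators of Webster, Brown and Bartlett~\cite{WBB22}, which extend the XS operators of Ni, Buerschaper and Van den Nest~\cite{NBV14}. Dyadic angles also occur in the study of non-adaptive computation of Boolean functions~\cite{FRCB22}, and a related necessary and sufficient condition is known for preparing matrix product states by measurement and feedback~\cite{LML26}.

We then describe the class of states with dyadic flow. First, it goes beyond stabilizer states: it contains a weighted graph state on nine qubits whose range is not a stabilizer code in any local bases. Second, it is graded by the precision of the phases, and we find the highest level on $N$ qubits up to a constant factor (Theorem~\ref{t-level}). In particular no finite set of corrections serves all resources. Third, it is as discrete as the class of graph states, since a finite list of codes contains all its members of a given size (Corollary~\ref{c-finite}).

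\section{Measurement Patterns}

Let $V$ be a set of $N$ qubits and $O\subseteq V$ the set of outputs. The $n$ qubits of the complement $O^c$ are measured, and we assume $n\geq1$. An \emph{open state} is an isometry $W:\hil{}\to\hil V$, where the input space $\hil{}$ has any finite dimension $\geq1$. An open graph state $(G,I,O)$ is the special case $W=E_G\ket+_{I^c}$, where $E_G$ applies a controlled-$Z$ along each edge. An operator is \emph{local} if it is a tensor product of 1-qubit operators.

Each $j\in O^c$ has a \emph{menu} $\Lambda_j$, which is a set of at least three points of the Bloch sphere. In~\cite{DK06} every menu is the equator. A \emph{setting} is a choice $\psi=(\psi_j)$ with $\psi_j\in\Lambda_j$. The measurement $M_j^{\psi_j}$ has outcome $s_j=0$ for the state $\psi_j^0:=\psi_j$, and $s_j=1$ for the orthogonal state $\psi_j^1:=\psi_j^\perp$.

A \emph{pattern} on $W$ is a decision tree, independent of the setting, with the following properties. (R0) Each qubit of $O^c$ is measured once on each branch, and the choice of the next qubit is any function of the earlier outcomes. (R1) Each measurement is followed by a local unitary correction on the remaining qubits, which is any function of the outcomes so far. (R2) No correction is made while all outcomes are $0$.

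The branch with outcomes $\mathbf s\in\{0,1\}^{O^c}$ has \emph{branch map}
\[
A_{\mathbf s}(\psi)=\Big(\bigotimes_{j\in O^c}\bra{\psi_j^{s_j}}\Big)L_{\mathbf s}W,
\]
where the local unitary $L_{\mathbf s}$ collects its corrections. Condition (R2) gives $L_{\mathbf 0}=1$. It is only a normalization: if it fails, use the corrections $L_{\mathbf s}L_{\mathbf 0}\dg$ on the open state $L_{\mathbf 0}W$.

Following~\cite{DK06}, a pattern is \emph{deterministic} at $\psi$ if for every input $q$ the vectors $A_{\mathbf s}(\psi)q$ lie on one line. It is \emph{uniformly deterministic} if this holds at every setting. It is \emph{strongly} deterministic if the branch maps are equal up to phases, and \emph{stepwise} so if this is already true after each measurement and its correction.

A \emph{change of frames} by a local unitary $L=\bigotimes_vL_v$ replaces $W$ by $LW$ and $\Lambda_j$ by $L_j\Lambda_j$. Conjugating the corrections by $L$ shows that it preserves all these properties.

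We will use the following coordinates. Pick three points in each menu, and pick a basis of each measured qubit in which the three bras are multiples of $\bra0+z_j\bra1$, for three distinct $z_j\in\mathbb C$. The $3^n$ settings then form a grid in $\mathbb C^n$. A vector $\Psi\in\hil{O^c}\otimes\mathfrak K$, with $\mathfrak K$ any finite-dimensional space, is determined by the $\mathfrak K$-valued polynomial
\[
\Psi(z)=\Big(\bigotimes_{j\in O^c}(\bra0+z_j\bra1)\Big)\Psi,
\]
of degree at most one in each variable. By induction on $n$, a polynomial of degree at most two in each variable that vanishes on the grid is zero.

A nonempty set $D\subseteq O^c$ is \emph{idle} for a vector if that vector is a product across the cut between $D$ and the rest. It is idle for $W$ if it is idle for every $Wq$. We call $W$ \emph{connected} if it has no idle set. The first lemma reduces our question to connected states.

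\begin{lemme}\label{l-idle}
If $D$ is idle for $W$, then $W=\phi\otimes W'$ with $\phi$ a fixed state of $D$, or $W=W''\otimes W'$ with $W'$ a fixed state of $V\smallsetminus D$. In both cases $W$ has a uniformly deterministic pattern if and only if $W'$ has one.
\end{lemme}
{\em Proof.}
The sum of two product vectors is a product only if they share a factor. In a linear space of product vectors all vectors therefore share the left factor, or all share the right one. This gives the two forms. A pattern on $W'$ extends to $W$ by measuring $D$ last.

Conversely, take a uniformly deterministic pattern on $W$, and run it on $W'$ as if all outcomes in $D$ were $0$. Fix a nonzero input and two branches with these outcomes. Their results on $W$ are their results on $W'$ multiplied by two amplitudes, which are nonzero polynomials in $(z_j)_{j\in D}$. The product of the amplitudes is nonzero at some point of the grid. Determinism at that point shows that the two results on $W'$ are linearly dependent.
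\eop

The converse theorems of~\cite{BKMP07,MPS26,BKMMP} rest on recovering a state from its projections. We need the following version of this principle.

\begin{lemme}\label{l-prop}
Let $\Psi,\Phi\in\hil{O^c}\otimes\mathfrak K$ be nonzero vectors with no idle set. If $\Psi(z)$ and $\Phi(z)$ are linearly dependent at each point of the grid, then $\Phi$ is a multiple of $\Psi$.
\end{lemme}
{\em Proof.}
Write $\Psi_y(z)$ and $\Phi_y(z)$ for the components in a basis of $\mathfrak K$. Suppose a nonconstant polynomial $p$ divides every $\Psi_y$. Degrees in each variable add, so the quotients do not involve the variables of $p$. These variables then form an idle set. Hence the $\Psi_y$ have no common factor, and neither do the $\Phi_y$.

The polynomials $\Psi_y\Phi_{y'}-\Psi_{y'}\Phi_y$ vanish on the grid, so they are zero. Thus $\Phi(z)=(p'/p)\Psi(z)$ for coprime polynomials $p$ and $p'$. By unique factorization $p$ divides every $\Psi_y$ and $p'$ divides every $\Phi_y$, so both are constant.
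\eop

{\em Example.} Menus of two points would behave differently. Measure the first qubit of $\sqrt p\,\ket{00}+\sqrt{1-p}\,\ket{11}$, with $0<p<\frac12$. Allow the settings $\cos\gamma\ket0+\sin\gamma\ket1$ and $\sin\gamma\ket0+\cos\gamma\ket1$, with $0<\gamma<\frac\pi4$. If the real unit vectors $u$ and $v$ are the outputs for outcomes $0$ and $1$ of the first setting, those of the second are $Zv$ and $Zu$. As $\langle v,Zu\rangle=\langle u,Zv\rangle$, one unitary sends $v$ to $u$ and $Zu$ to $Zv$, and it corrects both settings. However, the outcomes are not equally likely, so no pattern is strongly deterministic. With three settings this cannot happen.

\section{Symmetries and Flows}

Put $P_r=\mathrm{diag}(1,e^{2\pi i/2^r})$, so that $P_1=Z$ and $P_2=S$. For $g\in\{0,1\}^V$ and $h\in\mathbb Z^V$, put $X^gP_r^h=\bigotimes_vX^{g_v}P_r^{h_v}$. We identify $g$ with a subset of $V$. A \emph{half-turn} is a rotation of the Bloch sphere by $\pi$, or a unitary that induces one.

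\begin{defi}\label{d-flow}
An open state $W$ with menus $\Lambda_j$ has \emph{flow of level} $r\geq1$ if there are a total order on $V$, with the outputs last, and operators $K_j=c_jX^{g(j)}P_r^{h(j)}$ with $|c_j|=1$, such that for all $j\in O^c$:
\\--- (F0) $K_jW=W$;
\\--- (F1) $K_j$ acts trivially on every qubit $k<j$;
\\--- (F2) the factor of $K_j$ at $j$ is a half-turn, and $\Lambda_j$ lies on the great circle perpendicular to its axis.
\\ It has \emph{dyadic flow} if it has flow of some level after a change of frames. The least such level is the \emph{level} of $W$.
\end{defi}

We write $K_j=\sigma_j\otimes B_j$, where the half-turn $\sigma_j$ is Hermitian and $B_j$ is a local unitary on the qubits after $j$. A gflow $g$ on an open graph gives a flow of level one, with $K_j=\pm X^{g(j)}Z^{\Odd(g(j))}$. Here $\Odd(g)$ is the set of vertices with an odd number of neighbors in $g$. The flow of~\cite{DK06} is the case $g(j)=\{f(j)\}$.

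{\em Example.} Take a weighted graph with inputs $a_1,a_2,a_3$, inner vertices $b_1,b_2,b_3$ and outputs $c_1,c_2,c_3$. Controlled-$Z$ edges join each $a_k$ to $b_k$, and join
\[
c_1\text{ to }b_1,b_2;\qquad c_2\text{ to }b_2,b_3;\qquad c_3\text{ to }b_1,b_2,b_3 .
\]
One controlled-$S$ edge joins $b_1$ to $b_3$. All menus are the equator. After a Hadamard change of frame on each output, the open state is
\begin{equation}\label{e-nine}
W_9\ket a=2^{-3/2}\sum_{b}(-1)^{a\cdot b}\,i^{b_1b_3}\ket{a,b,c(b)},
\end{equation}
with $c(b)=(b_1\oplus b_2,\ b_2\oplus b_3,\ b_1\oplus b_2\oplus b_3)$. Flipping $b_1$ multiplies the amplitude by $(-1)^{a_1}i^{b_3}(-1)^{b_1b_3}$. The last factor looks like a 2-qubit correction. But $b_2-c_1-c_2+c_3\equiv2b_1b_3\pmod 4$ when $c=c(b)$, so the local operator $\Delta=S_{b_2}S_{c_1}\dg S_{c_2}\dg S_{c_3}$ supplies it. With the $a_k$ measured first, we get a flow of level two:
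\begin{align*}
K_{a_1}&=Z_{a_1}X_{b_1}X_{c_1}X_{c_3}S_{b_3}\Delta, & K_{b_1}&=Z_{b_1}Z_{c_2}Z_{c_3},\\
K_{a_2}&=Z_{a_2}X_{b_2}X_{c_1}X_{c_2}X_{c_3}, & K_{b_2}&=Z_{b_2}Z_{c_1}Z_{c_2}Z_{c_3},\\
K_{a_3}&=Z_{a_3}X_{b_3}X_{c_2}X_{c_3}S_{b_1}\Delta, & K_{b_3}&=Z_{b_3}Z_{c_1}Z_{c_3}.
\end{align*}
Proposition~\ref{p-nine} will show that no choice of frames lowers the level.

\begin{theo}\label{t-main}
For a connected open state $W$ with menus $\Lambda_j$, the following are equivalent:
\\--- (a) $W$ has a uniformly deterministic pattern;
\\--- (b) $W$ has dyadic flow;
\\--- (c) after a change of frames, $W$ has flow of level
\[
r=n+\big\lfloor\tfrac12(N+1)\log_2(N+1)\big\rfloor .
\]
Given a flow, the pattern $\big(\prod_{j\in O^c}B_j^{s_j}M_j^{\psi_j}\big)W$, run in the order of the flow, is strongly and stepwise deterministic for all $\psi_j$ on the great circles of (F2). It realizes the isometry
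\[
U_\psi=2^{n/2}\Big(\bigotimes_{j\in O^c}\bra{\psi_j}\Big)W .
\]
\end{theo}

{\em Proof.}
Clearly (c) implies (b). Step 1 proves the last assertion, and hence that (b) implies (a). Steps 2 to 4 prove that (a) implies (c).

{\em Step 1: from a flow to a pattern.} This is the stabilizer argument of~\cite{DK06}. By (F2) we may take $\ket{\psi_j^\perp}=\sigma_j\ket{\psi_j}$. Let $\Psi$ be $W$ projected onto $\bra{\psi_k}$ for all $k<j$. By (F0) and (F1), $K_j\Psi=\Psi$. Therefore
\[
B_j\bra{\psi_j^\perp}\Psi=\bra{\psi_j}K_j\Psi=\bra{\psi_j}\Psi .
\]
By induction on $j$, all branches agree after each correction. At the end each branch map equals $2^{-n/2}U_\psi$. Since $\sum_{\mathbf s}A_{\mathbf s}\dg A_{\mathbf s}=1$, the map $U_\psi$ is an isometry. This step does not use connectedness.

{\em Step 2: from a pattern to symmetries.} Assume (a). Number the measured qubits $1,\dots,n$ in their order on the all-zero branch, and the outputs $n+1,\dots,N$. Fix $j\leq n$. Let $L$ be the total correction on the branch where only $s_j$ equals $1$. By (R1) and (R2), $L$ is trivial on the qubits $1,\dots,j$.

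Take any three points of $\Lambda_j$. They lie on a circle. In a basis along the axis of this circle they have the form $a\ket0+be^{i\alpha}\ket1$, with the same $a,b>0$. For these three points,
\[
\bra{\psi_j^\perp}=\bra{\psi_j}J,\qquad J=\mathrm{diag}(b/a,\,-a/b).
\]
So determinism says that $Wq$ and $J_jLWq$ have linearly dependent projections on a grid, for every input $q$.

For each nonempty $D\subseteq O^c$, the inputs $q$ for which $D$ is idle for $Wq$ form an algebraic set. It is a proper subset of $\hil{}$, as $W$ is connected. Hence $Wq$ has no idle set for a dense set of $q$. The same then holds for $J_jLWq$, because $J_jL$ is local and invertible. By Lemma~\ref{l-prop} and continuity, every nonzero vector in the range of $W$ is an eigenvector of $J_jL$. It follows that $J_jLW=cW$ for one scalar $c$.

Let $\rho$ be the reduction of $WW\dg$ to qubit $j$. It has full rank, since $\{j\}$ is not idle. From $J_jW=cL\dg W$ we get $J\rho J=|c|^2\rho$. The diagonal entries give $(b/a)^2=|c|^2=(a/b)^2$, so $a=b$ and $|c|=1$. The circle is thus a great circle, and $J$ is the half-turn $\sigma_j$ about its axis.

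Now $\Lambda_j$ contains two points that are not antipodal, and only one great circle passes through both. Applying the above to these two points and any third one puts all of $\Lambda_j$ on that circle. The local unitary $K_j=c^{-1}\sigma_jL$ therefore satisfies (F0), (F1) and (F2). Its factors after $j$ are still arbitrary unitaries.

{\em Step 3: reduction to a finite $2$-group.} We use the classification of the closed subgroups of $\SO(3)$. The infinite ones are $\SO(3)$ and the conjugates of $\SO(2)$ and $\mathrm O(2)$. Those whose order is a power of two are cyclic or dihedral, and so preserve a line.

Let $\mathcal S_0\subseteq\SO(3)^N$ be the group of rotations induced by the local unitaries that fix $W$ up to a phase. It is closed. Let $\zeta_j$ be the rotation induced by $\sigma_j$. Call a subgroup \emph{sufficient} if for each $j\leq n$ it has an element whose first $j$ coordinates are $(1,\dots,1,\zeta_j)$. By Step 2, $\mathcal S_0$ is sufficient. We construct sufficient closed subgroups $\mathcal S_0\supseteq\mathcal S_1\supseteq\dots\supseteq\mathcal S_N$ such that the projection of $\mathcal S_v$ to the first $v$ coordinates is a finite $2$-group.

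Given $\mathcal S_{v-1}$, let $\mathcal N$ be the kernel of its projection to the first $v-1$ coordinates. Let $\mathcal Q$ and $\mathcal R$ be the projections of $\mathcal S_{v-1}$ and $\mathcal N$ to coordinate $v$. Both are closed, and $\mathcal R$ is normal in $\mathcal Q$ with index a power of two. Put $\zeta=\zeta_v\in\mathcal Q$ if $v\leq n$, and $\zeta=1$ otherwise. We claim that there is a finite $2$-group $\mathcal Q'\subseteq\mathcal Q$ with
\[
\zeta\in\mathcal Q',\qquad \mathcal Q=\mathcal R\mathcal Q' .
\]
If $\mathcal Q$ is finite, take a Sylow $2$-subgroup containing $\zeta$. The index of $\mathcal R\mathcal Q'$ is then both odd and a power of two, so it is one. If $\mathcal Q$ is infinite, then $\mathcal R$ contains its identity component. For $\SO(3)$ and $\SO(2)$ take the group generated by $\zeta$. For $\mathrm O(2)$ take a Klein four-group containing $\zeta$, which meets both components.

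Let $\mathcal S_v$ consist of the elements of $\mathcal S_{v-1}$ whose coordinate $v$ lies in $\mathcal Q'$. It is closed, its projection to the first $v$ coordinates is a finite $2$-group, and $\mathcal S_{v-1}=\mathcal N\mathcal S_v$. To see that it is sufficient, take the element of $\mathcal S_{v-1}$ given for $j$. If $j\geq v$, its coordinate $v$ is $1$ or $\zeta$, so it lies in $\mathcal S_v$. If $j<v$, multiplying it by an element of $\mathcal N$ moves it into $\mathcal S_v$ and keeps its first $j$ coordinates.

On each qubit, $\mathcal S_N$ preserves a line. Change frames so that this line is the $Z$ axis, and choose new operators $K_j$ that fix $W$ and represent the given elements of $\mathcal S_N$. They satisfy (F0), (F1) and (F2), and all their factors are diagonal or antidiagonal.

{\em Step 4: bounding the level.} For $F\subseteq V$, let $T_F$ be the group of diagonal unitaries $t$ with entries
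\[
t(x)=\exp2\pi i\Big(\theta_0+\sum_{k\in F}\theta_kx_k\Big),\qquad\theta_k\in\mathbb R/\mathbb Z .
\]
We have $K_j=X^{g(j)}t_j$ with $t_j\in T_{\{j,\dots,N\}}$. Put $w_x=\bra xW$ and $\Omega=\{x:w_x\neq0\}$. An operator $X^gt$ fixes $W$ exactly when
\begin{equation}\label{e-ratio}
w_{x\oplus g}=t(x)\,w_x\quad\text{for all }x.
\end{equation}

We first make these ratios roots of unity, by the averaging argument of group cohomology. Let $H$ be the span of the $g(j)$ over $\mathbb Z_2$, so that $|H|$ divides $2^n$. For each $g\in H$, some product of the $K_j$ has the form $X^gu_g$ with $u_g\in T_V$. By (\ref{e-ratio}), $\Omega$ is invariant under $H$, and $u_{g\oplus g'}(x)=u_{g'}(x\oplus g)\,u_g(x)$ on $\Omega$. Multiplying over $g'\in H$, with $u=\prod_{g'}u_{g'}$, gives
\[
u(x)=u(x\oplus g)\,u_g(x)^{|H|}\qquad(x\in\Omega).
\]
Choose $\beta\in T_V$ with $\beta^{|H|}=u$ and change frames by $\beta$. The ratio in (\ref{e-ratio}) becomes $u_g(x)\beta(x\oplus g)/\beta(x)$, whose $|H|$th power is $1$. From now on $W$ will not change, and
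\begin{equation}\label{e-root}
g\in H,\ X^gtW=W\ \Longrightarrow\ t^{2^n}=1\text{ on }\Omega .
\end{equation}

Next we prove a rounding property: \emph{if $t\in T_F$ and $t^{2^n}=1$ on $\Omega$, there is $f\in T_F$ with $f=1$ on $\Omega$ and $(tf^2)^{2^r}=1$.} Consider the $0/1$ matrix with rows $(1,(x_k)_{k\in F})$ for $x\in\Omega$. Its Smith normal form gives new coordinates $\eta_l\in\mathbb R/\mathbb Z$ on $T_F$ and integers $d_l\geq0$. In these coordinates, an element equals $1$ on $\Omega$ exactly when $d_l\eta_l=0$ for all $l$. Each nonzero $d_l$ divides a nonzero minor, so $d_l\leq(N+1)^{(N+1)/2}$ by Hadamard's inequality.

The coordinates of $t$ satisfy $2^nd_l\eta_l=0$. If $d_l=0$, give $f$ a coordinate whose double is $-\eta_l$. Otherwise write $d_l=2^em$, with $m$ odd and $n+e\leq r$. Split $\eta_l=\eta'+\eta''$, where $2^{n+e}\eta'=0$ and $m\eta''=0$, and give $f$ the coordinate $\frac{m-1}2\eta''$. Then $f=1$ on $\Omega$, and the corresponding coordinate of $tf^2$ is $0$ or $\eta'$. This proves the rounding property. Note that $fW=W$, and that $tf^2$ is a phase times some $P_r^h$.

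Finally we treat $j=1,\dots,n$ in turn, using (\ref{e-root}). If $j\notin g(j)$, the half-turn at $j$ is $Z$, so $t_j=Z_jt$ with $t\in T_{\{j+1,\dots,N\}}$. Round $t$ in this group and replace $K_j$ by $K_jf^2$.

If $j\in g(j)$, round $t_j$ in $T_{\{j,\dots,N\}}$ and again replace $K_j$ by $K_jf^2$. As $\sigma_j$ is antidiagonal, the new factor $\sigma_jf_j^2$ at $j$ equals $f_j\dg\sigma_jf_j$ up to a phase. To restore (F2), change frames by $f\dg$, which fixes $W$, and replace $K_k$ by $f\dg K_kf$ for $k>j$. The operators $K_k$ with $k<j$ can be kept, because neither $W$ nor their menus have moved.

After the last turn, every $K_j$ has the form required for level $r$.
\eop

The proof can be read as follows. Three settings are enough to turn each branch with a single wrong outcome into an exact local symmetry of the resource. The only thing required of this symmetry is that it begin with a half-turn, which has order two. Everything in the symmetry group beyond a finite $2$-group can then be discarded, and on a qubit such a group is made of bit flips and dyadic phases.

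Some dependence of the pattern on the setting can be allowed. Let the menus be circles and fix a countable set of 1-qubit corrections, such as the Clifford group. Suppose that each setting in a set of positive measure has its own deterministic pattern with these corrections. There are countably many such patterns, so one of them is deterministic on a set of positive measure. For each input, determinism is the vanishing of trigonometric polynomials in the angles. That pattern is therefore uniformly deterministic, and Theorem~\ref{t-main} applies.

On graph states measured in the Pauli planes, the condition reduces to gflow. Indeed, for $W=E_G\ket+_{I^c}$ the projector $WW\dg$ is the average of the stabilizers $\pm X^gZ^{\Odd(g)}$ over $g\subseteq I^c$. Bring $K_j$ back to the original frames. Since $\mathrm{tr}(K_jWW\dg)\neq0$, some $g$ has $\mathrm{tr}(K_jX^gZ^{\Odd(g)})\neq0$. This trace factorizes over the qubits. So that stabilizer is trivial before $j$ and proportional to $\sigma_j$ at $j$, which is the gflow condition.

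\subsection{Pauli Measurements}

Suppose that the state has a further set $Q$ of qubits, each measured in one fixed basis. On these qubits we allow only corrections that permute the basis up to phases, as Pauli corrections do for Pauli measurements. Write $W_t=\bra t_QW$ for the projections onto the fixed bases, and drop the normalization (R2).

\begin{coro}
Suppose that no nonzero $W_t$ has an idle set. There is a pattern whose branch maps are pairwise linearly dependent at every setting if and only if
\[
L_tW_t=c_tW_*\quad\text{for all }t,
\]
for some local unitaries $L_t$, scalars $c_t$, and an open state $W_*$ with dyadic flow.
\end{coro}
{\em Proof.}
If the equations hold, measure $Q$, apply $L_t$, and follow the flow of $W_*$.

Conversely, corrections on $Q$ only relabel outcomes, so $Q$ can be measured first. Each $t$ then leaves a pattern on $W_t$. Let $L_t$ be the correction on its all-zero branch. Regard the nonzero maps $L_tW_t$ as vectors, with $\mathfrak K=\hil O\otimes\hil{}^*$. By Lemma~\ref{l-prop} they are multiples of one map $W_*$. Since $\sum_tW_t\dg W_t=1$, we can scale $W_*$ to be an isometry. It is connected, and any $t$ with $c_t\neq0$ gives a uniformly deterministic pattern on it. Now apply Theorem~\ref{t-main}.
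\eop

This concerns the existence of a pattern. Unlike shadow Pauli flow on graph states~\cite{MPS26}, it does not describe all the orders in which the qubits of $Q$ can be measured.

\subsection{Circuit Decomposition}

A flow lets one rebuild the resource from the map that it realizes at a single setting $\psi$. Put $W^{(j)}=2^{j/2}\bra{\psi_1}\cdots\bra{\psi_j}W$. From $K_jW^{(j-1)}=W^{(j-1)}$ and $\sigma_j^2=1$ we get $\sigma_jW^{(j-1)}=B_jW^{(j-1)}$. Expanding qubit $j$ in its measurement basis then gives $W^{(j-1)}=\Gamma_jW^{(j)}$, where
\[
\Gamma_j=\tfrac1{\sqrt2}\big(\ket{\psi_j}\otimes1+\ket{\psi_j^\perp}\otimes B_j\big).
\]
Hence $W=\Gamma_1\cdots\Gamma_nU_\psi$. To apply $\Gamma_j$, add a qubit in state $\ket+$, use it to control the factors of $B_j$, and rotate it. Thus $O(nN)$ gates on one or two qubits turn $U_\psi$ into $W$. Running the pattern coherently then gives the map at any other setting with $O(nN)$ more gates.

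\section{Algebraic Structure}

States with dyadic flow are closed under tensor products, by merging the two orders. A sequential composite $W_2W_1$ of two such states also has dyadic flow if $W_2$ turns the output factors of the flow of $W_1$ into local unitaries. Indeed the two flows then give local operators satisfying (F0), (F1) and (F2), and Steps 3 and 4 need nothing else. For instance $W_9Z_{a_k}=Z_{a_k}W_9$ and $W_9X_{a_k}=X_{a_k}Z_{b_k}W_9$, so $W_9$ can follow any open graph state with gflow.

An \emph{XP code} is the common fixed space of a set of XP operators, such as the $K_j$ of a flow~\cite{WBB22}. The bound on the level yields a finite classification.

\begin{coro}\label{c-finite}
For each $V$ and $O$ there is a list of $2^{O(N^3\log N)}$ XP codes with the following property. A connected open state has a uniformly deterministic pattern for some menus if and only if a local unitary takes its range into a code on the list. If the input has dimension $2^{|O|}$, the range is taken onto that code.
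\end{coro}
{\em Proof.}
Take $r$ as in Theorem~\ref{t-main}(c). List the nonzero fixed spaces of all families $(K_j)$ of level $r$ that satisfy (F1) for some order and have a half-turn at $j$. Since $(X^gP_r^h)^{2^{r+1}}=1$, there are at most $2^{r+1}$ possible phases $c_j$. So the list has at most $N!\,2^{n(N+1)(r+1)}$ entries, and the equivalence is Theorem~\ref{t-main}. Step 1 applied to the inclusion of a listed code embeds that code in $\hil O$, so its dimension is at most $2^{|O|}$.
\eop

The list is not made of stabilizer codes alone. The state $W_9$ is modeled on the six-qubit XS state of~\cite{NBV14}, which is not locally equivalent to a stabilizer state, and it has the same property.

\begin{prop}\label{p-nine}
No local unitary takes the range of $W_9$ to a Pauli stabilizer code. The level of $W_9$ is two.
\end{prop}
{\em Proof.}
Let $L$ be a local unitary with $LW_9=W_9$. It is diagonal on the $a_k$, since these qubits are in state $\ket0$ in $W_9\ket{000}$. On each of the triples $\{b_1,b_2,c_1\}$, $\{b_2,b_3,c_2\}$ and $\{b_1,c_2,c_3\}$, the reduction of $W_9W_9\dg$ is proportional to $1+Z\otimes Z\otimes Z$. As $L$ preserves these reductions, each of its factors sends $Z$ to $\pm Z$. So $L=X^gt$ with $t\in T_V$. The shift $g$ vanishes on the $a_k$ and preserves the support of (\ref{e-nine}), which leaves eight choices.

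Two such operators with the same $g$ differ by an element of $T_V$ equal to $1$ on the support. Write its phase as a multilinear polynomial in $a$ and $b$. All coefficients must vanish modulo $1$. Those of $b_1b_3$, $b_1b_2$ and $b_2b_3$ give $2\theta_{c_k}=0$ for each $k$, and the linear and constant terms determine the other phases. So at most $64$ local unitaries fix $W_9$.

A stabilizer code of dimension $8$ on nine qubits is fixed by $64$ Pauli operators. If the range were equivalent to one, every factor of every such $L$ would be a rotation of order at most two. But $K_{a_1}$ has the factor $S$ at $b_3$.

Lastly, a flow of level one would consist of six Pauli operators with a common fixed vector, independent by (F1) and (F2). They would define a stabilizer code of dimension $8$, equal to the range.
\eop

We now show that the hierarchy is strict, and that the bound in Theorem~\ref{t-main} has the right order. In both constructions the menus are the equator.

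\begin{theo}\label{t-level}
(i) For each $k\geq1$ there is a connected open state of level $k$ on $2k+1$ qubits, with $k$ input qubits and $k$ outputs.
(ii) For each power of two $k$ there is a connected open state of level $1+(k-1)\log_2k$ on $4k+1$ qubits.
Hence the highest level of a connected open state with dyadic flow on $N$ qubits is $\Theta(N\log N)$.
\end{theo}
{\em Proof.}
In a flow of level $r$ every factor is a rotation of order dividing $2^r$, and this order does not depend on the frames. For a lower bound it is therefore enough to examine the local unitaries that fix $W$ and have the factor $Z$ at a given measured qubit. In both cases below the range of $W$ is spanned by computational basis vectors, so these unitaries are diagonal.

(i) Let $W\ket x=\ket y\ket x$ with $y=x+1$, where the integer $x$ has bits $x_0,\dots,x_{k-1}$ and $y$ has bits $y_0,\dots,y_k$. The qubits of $y$ are measured. None of them is constant, so $\sum_xW\ket x$ has no idle set and $W$ is connected. Measure from $y_k$ down to $y_0$. Since $y_0=1-x_0$, we can take $K_{y_0}=-Z_{y_0}Z_{x_0}$ and, for $j\geq1$, the diagonal operator
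\[
K_{y_j}=\exp\frac{i\pi}{2^j}\Big(\sum_{l=1}^j2^ly_l-x-x_0\Big).
\]
The bracket is a multiple of $2^{j+1}$ when $y=x+1$, and all its coefficients are even. This is a flow of level $k$. Its corrections are of the kind used in the semiclassical Fourier transform~\cite{GN96}.

For the lower bound let $k\geq2$. In terms of the carries $\kappa_l=x_0\cdots x_{l-1}$, with $\kappa_0=1$, we have $y_l=x_l+\kappa_l-2\kappa_{l+1}$ for $l<k$, and $y_k=\kappa_k$. Let an element of $T_V$ fix $W$ and have phase $\theta_l$ on $y_l$, with $\theta_k=\frac12$. Its phase is a multilinear polynomial in the bits of $x$ that vanishes modulo $1$. The coefficient of the monomial $\kappa_l$ gives $\theta_l=2\theta_{l-1}$ for $2\leq l\leq k$. So $2^{k-1}\theta_1=\frac12$, and $\theta_1$ has order $2^k$.

(ii) Let $\mathsf H$ be a $k\times k$ Hadamard matrix, with entries $\pm1$ and $\mathsf H^T\mathsf H=k$. Consider $4k$ unknowns $y_l,\bar y_l,u_l,\bar u_l\in\mathbb R/\mathbb Z$ and the equations
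\begin{align*}
y_l+\bar y_l=0,\qquad u_l+\bar u_l&=0&&(l\leq k),\\
\bar u_l+\textstyle\sum_m\mathsf H_{lm}y_m&=0&&(l\leq k),\\
\bar y_{l+1}+\textstyle\sum_m\mathsf H_{ml}u_m&=0&&(l<k),\\
y_k=\tfrac12,\qquad 0&=0.
\end{align*}
In the sums, replace $-y_m$ by $\bar y_m$ and $-u_m$ by $\bar u_m$. Each equation then reads $\theta\cdot x=c/2$, where $\theta$ is the vector of unknowns, $x\in\{0,1\}^{4k}$ and $c\in\{0,1\}$.

Take one measured qubit and one output for each unknown. Let $W$ be the inclusion of the span of the vectors $\ket c\ket x$, one for each equation. The sum of the last two vectors is entangled, so $W$ is connected. A diagonal local unitary with factor $Z$ on the measured qubit fixes $W$, after a choice of global phase, exactly when its phases $\theta$ on the outputs solve the system.

The system says that $\bar y=-y$, $\bar u=-u$, $u=\mathsf Hy$, $y_{l+1}=ky_l$ and $y_k=\frac12$. In every solution $k^{k-1}y_1=\frac12$, so $y_1$ has order $2k^{k-1}$, and all the other unknowns are integer multiples of $y_1$. Taking $y_1=1/(2k^{k-1})$ gives a solution. The level is therefore $1+(k-1)\log_2k$.

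Extra outputs in state $\ket0$ do not affect this argument. Together with Theorem~\ref{t-main}(c), this gives the last assertion.
\eop

\section{Conclusion}

Danos and Kashefi proposed phase-shifted bit flips and $Z$ as the natural corrections for planar measurements on a graph state~\cite{DK06}. We have shown that no other state of qubits needs much more. Uniform determinism forces the measurement planes, and bit flips with dyadic phases can always do the correcting. Graph states sit at the first level of a strict hierarchy, which on $N$ qubits stops at level $\Theta(N\log N)$.

The results concern exact determinism. They do not cover corrections that vary continuously with the setting, for which the conclusion fails: with no input and one output qubit, every state could then be corrected. We also have no efficient method for finding the frames of a dyadic flow from a short description of a state. The example $W_9$ shows that the frames matter already for weighted graphs. Finding such a method, and extending the theorem to qudits and to approximate determinism, remain open.

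\end{document}
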